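\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathbb C}
\newcommand{\grs}{\g_{\mathrm{rs}}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lem}{Lemma}

\title{The argument shift method in the universal enveloping algebra of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ikeda and Sharygin proved that the iterated quasi-derivations of central elements of $U\gl_d$ commute. We determine how far this theorem extends. For every simple Lie algebra the directional derivative has an equivariant lift to the enveloping algebra with the same property, depending rationally on the direction. An equivariant lift that is linear in the direction exists if and only if the algebra is of type $A$. The same is true if, instead of equivariance, the lifts are required to commute with each other. Outside type $A$ no operator defined by the coproduct works, even for a single generic direction. For $\gl_d$ we find all equivariant quasi-derivations, and all rational representations, for which the theorem holds.
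\end{abstract}

\section{Introduction}
Let $\g$ be a complex simple Lie algebra, identified with its dual, and let $\xi\in\g$. Mishchenko and Fomenko \cite{MF} showed that the derivatives $\partial_\xi^pf$ of invariant polynomials $f$ generate a Poisson commutative subalgebra $A_\xi\subset S\g$. Vinberg \cite{Vin} asked whether it comes from a commutative subalgebra $\A_\xi\subset U\g$. For regular semisimple $\xi$ such a subalgebra was constructed by Tarasov \cite{Tar} in type $A$ and by Rybnikov \cite{Ryb} in all types.

One may ask to quantize the operator $\partial_\xi$ itself. Call a linear operator $D$ on $U\g$ a \textit{lift} of $\partial_\xi$ if it lowers the filtration by one and induces $\partial_\xi$ on $\gr U\g=S\g$. Call a lift a \textit{shift operator} if the elements $D^pz$, with $z$ central and $p\ge0$, commute with each other. Ikeda and Sharygin \cite{IS} proved that the quasi-derivations $\hat\partial_\xi$ of $U\gl_d$, introduced by Gurevich, Pyatov and Saponov \cite{GPS}, are shift operators. They announced an extension to all semisimple Lie algebras, and suggested that the quasi-derivations attached to other representations of $\gl_d$ might have the same property.

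The closest later work is that of Ikeda, Molev and Sharygin \cite{IMS}, who pose the problem for all simple $\g$. They restrict the quasi-derivations to the orthogonal and symplectic algebras and find that the theorem fails for these particular operators, although it survives for $p=1$ and for special generators of the center. This leaves open whether better operators exist, and says nothing about the exceptional algebras.

The operators $\hat\partial_\xi$ share three properties with $\partial_\xi$: they are linear in $\xi$, they commute with each other, and they are compatible with conjugation. We call a family $D_\xi$ \textit{equivariant} if $\gamma D_\xi\gamma^{-1}=D_{\gamma\xi}$ for all $\gamma\in\Aut\g$. A \textit{quantization map} is a linear map $S\g\to U\g$ that respects the filtrations and induces the identity on $S\g$. We write $\grs$ for the set of regular semisimple elements. Our main result is the following.

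\begin{thm}\label{thm:main}
Let $\g$ be a complex simple Lie algebra.
\begin{enumerate}
\item There is an equivariant family of shift operators $D_\xi$, $\xi\in\grs$, regular on $\grs$ and homogeneous of degree one in $\xi$. It can be chosen so that $D_\xi$ preserves $\A_\xi$ and the elements $D_\xi^pz$ generate $\A_\xi$.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\g$ is of type $A$;
\item there is an equivariant family of shift operators $D_\xi$, linear in $\xi\in\g$;
\item there is a family of pairwise commuting shift operators $D_\xi$, linear in $\xi\in\g$;
\item there is a quantization map $q$ such that, for every $\xi$, the elements $q(\partial_\xi^pf)$, with $f$ invariant and $p\ge0$, commute with each other.
\end{enumerate}
\end{enumerate}
\end{thm}

A homogeneous family of degree one without poles is linear. So the argument shift method extends to every simple Lie algebra, but outside type $A$ the poles are unavoidable. Part 1 is a soft consequence of Rybnikov's theorem; the substance is in part 2. No Leibniz rule is assumed there. We do not decide the case of linear families that are neither equivariant nor commuting; see Section 5.

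The twisted Leibniz rule of $\hat\partial_\xi$ expresses the fact that it has the form $D_\phi=(\phi\otimes1)\Delta$, where $\Delta$ is the coproduct and $\phi\in(U\g)^*$. The quasi-derivations of \cite{IMS}, and those attached to any representation, are also of this form. For such operators it does not help to give up linearity and symmetry.

\begin{thm}\label{thm:coproduct}
Let $\g$ be simple and not of type $A$, and let $\xi$ be generic (in the sense of Theorem \ref{thm:Ryb} below). Then no lift of $\partial_\xi$ of the form $D_\phi$ is a shift operator.
\end{thm}

For $\gl_d$ we obtain a classification. Regard $\phi$ as a formal function of a group element $g$ near the identity. Then $\hat\partial_\xi$ corresponds to $\tr(\xi(g-1))$. For a representation $\rho$ we define $\hat\partial^\rho_\xi=D_\phi$ with $\phi=\tr\bigl(\rho(\xi)(\rho(g)-1)\bigr)$.

\begin{thm}\label{thm:gl}
Let $d\ge3$. Let $\Phi(g)$ be a conjugation-equivariant matrix-valued formal power series in $g-1$, without constant term, whose linear part is nonzero on $\sll_d$. Put $D_\xi=D_{\tr(\xi\Phi)}$. The elements $D_\xi^pz$ commute with each other for every $\xi$ if and only if
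\[
\Phi=a\,g+b\qquad\text{or}\qquad\Phi=a\,g^{-1}+b
\]
for some scalar formal class functions $a,b$.

Let $\rho$ be a rational representation of $GL_d$, nontrivial on $SL_d$. The operators $\hat\partial^\rho_\xi$ have this property if and only if the character of $\rho$ or of $\rho^*$ is a polynomial in $\tr g$ and $(\det g)^{\pm1}$. For irreducible $\rho$ this means that $\rho$ is the vector representation or its dual, twisted by a power of the determinant.
\end{thm}

The new part of Theorem \ref{thm:gl} is necessity. Sufficiency can be deduced from \cite{IS}, but our argument proves both directions at once, and so includes a short proof of the theorem of \cite{IS}.

Section 2 collects notation, Rybnikov's theorems and some computations in low degree. Section 3 proves Theorem \ref{thm:main}, and Section 4 proves Theorems \ref{thm:coproduct} and \ref{thm:gl}. Section 5 discusses the hypotheses and the remaining question.

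\section{Definitions and preliminary results}
\subsection{The enveloping algebra}
In this section $\g$ is simple or equal to $\gl_d$, and $G$ is its adjoint group. Fix a nondegenerate invariant form (the trace form for $\gl_d$ and $\sll_d$) and an orthonormal basis $X_a$. We regard $S=S\g=\bigoplus S^n$ as the algebra of polynomials on $\g$. Thus $\partial_\xi y=(\xi,y)$ for $y\in\g$, and $C=\sum X_a^2$ satisfies $\partial_\xi C=2\xi$. Expressions such as $C\xi^2$ are products in $S$.

Let $U=U\g$, with filtration $U_n$ and center $Z$, and let $\sigma:S\to U$ be the symmetrization. The antipode $\tau$ acts on $\sigma(S^n)$ as $(-1)^n$. The components of an element of $U$ in the two eigenspaces of $\tau$ are its \textit{even} and \textit{odd parts}.

Let $\h$ be a Cartan subalgebra with root system $R$, Weyl group $W$ and root vectors $e_\alpha$, where $(e_\alpha,e_{-\alpha})=1$. Sums over $\alpha$ run over all of $R$. An element $F\in S^2$ of weight zero can be written uniquely as
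\[
F=F_\h+\sum_\alpha F_\alpha\,e_\alpha e_{-\alpha},\qquad F_\h\in S^2\h,\quad F_\alpha=F_{-\alpha}.
\]
Let $P_1,\dots,P_r$ be homogeneous generators of $S^G$, of degrees $d_1\le\dots\le d_r$; for simple $\g$ take $P_1=C$. By Kostant's theorems \cite{Kos}, the gradients $\nabla P_i(\xi)$ form a basis of the centralizer $\g_\xi$ at every regular $\xi$, and the non-regular elements have codimension three.

A \textit{covariant} is a $G$-equivariant polynomial map. \textit{Averaging} over a reductive group means integration over a maximal compact subgroup. It preserves any system of affine-linear conditions that is stable under the group.

\subsection{Argument shift method}
For regular $\xi\in\h$ and $h\in\h$ put
\[
T_h=\sum_\alpha\frac{\alpha(h)}{\alpha(\xi)}\,e_\alpha e_{-\alpha},\qquad \hat T_h=\sigma(T_h),\qquad K_\xi=\sum_\alpha\alpha(\xi)^2e_\alpha e_{-\alpha}.
\]
Let $\psi:\g\to\g$ be a covariant. Differentiating its equivariance gives $d\psi_\xi[y,\xi]=[y,\psi(\xi)]$. Hence
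\begin{equation}\label{eq:prime}
\psi'(\xi):=\sum_aX_a\cdot d\psi_\xi(X_a)\in T_{\psi(\xi)}+S^2\h .
\end{equation}
For $f\in S$ write $f(\xi+X)=\sum_nf_n$, where $f_n=f_n(\xi)\in S^n$. If $f$ is homogeneous of degree $m$, then $f_n=\partial_\xi^{m-n}f/(m-n)!$. If $f$ is invariant, then by \eqref{eq:prime}
\begin{equation}\label{eq:taylor}
f_1=h:=\nabla f(\xi)\in\h,\qquad f_2\in\tfrac12T_h+S^2\h .
\end{equation}
By Kostant's theorem every $h\in\h$ occurs here, for some $f$ with $f(\xi)=0$.

Let $N_\xi$ be the linear span of all $\partial_\xi^pf$ with $f\in S^G$. Equivalently, it is spanned by the Taylor components $f_n$ of invariants. It generates the algebra $A_\xi$, and both are stable under $\partial_\xi$. For $f$ and $h$ as above, with $f(\xi)=0$, we have $(f^n)_n=h^n$ and $(f^n)_{n+1}=nh^{n-1}f_2$. Also $6C^2\xi=\partial_\xi C^3$. Therefore
\begin{equation}\label{eq:N}
S\h\subset N_\xi,\qquad h^kT_h\in N_\xi,\qquad C^2\xi\in N_\xi .
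\end{equation}
By \eqref{eq:taylor}, the linear part of $A_\xi$ is $\h$. Its quadratic part consists of the elements $F$ of weight zero such that
\begin{equation}\label{eq:quadratic}
\alpha(\xi)F_\alpha=\alpha(v)\quad\text{for some $v\in\h$ and all $\alpha\in R$.}
\end{equation}
The vector $v$ is determined by the equations for the simple roots. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then $(\alpha+\beta)^3-\alpha^3-\beta^3=3\alpha\beta(\alpha+\beta)$. So
\begin{equation}\label{eq:K}
K_\xi\notin A_\xi\quad\text{if $\g$ is simple of rank at least two.}
\end{equation}

We use the following two results of Rybnikov. The algebraic independence in the first is from \cite{MF}.

\begin{thm}\label{thm:Ryb}
\begin{enumerate}
\item \textup{\cite{Ryb}} There are pairwise commuting elements $\hat P_{i,k}(\xi)\in U_{d_i-k}$, $0\le k<d_i$, polynomial in $\xi$, with symbols $\partial_\xi^kP_i$ and with $\hat P_{i,0}$ central. For $\xi\in\grs$ the symbols freely generate $A_\xi$, and the $\hat P_{i,k}(\xi)$ generate an algebra $\A_\xi$ with $\gr\A_\xi=A_\xi$.
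\item \textup{\cite{Ryb2}} For \textup{generic} $\xi\in\h$, that is, outside a certain countable union of proper closed subsets, $\A_\xi$ is the centralizer in $U$ of $\h$ and all the $\hat T_h$.
\end{enumerate}
\end{thm}

In particular the spaces $A_\xi\cap S^n$ and $\A_\xi\cap U_n$ form vector bundles over $\grs$. So a polynomial section that lies in one of them for generic $\xi$ does so for all $\xi\in\grs$. In this way part 2 gives
\[
\gamma\A_\xi=\A_{\gamma\xi}\quad(\gamma\in\Aut\g),\qquad\A_{t\xi}=\A_\xi\quad(t\ne0),\qquad\tau\A_\xi=\A_\xi ,
\]
and shows that $\A_\xi$ has weight zero and contains $\h$ and the $\hat T_h$.

The next lemma is the uniqueness argument of \cite{Vin,Ryb2}.

\begin{Lem}\label{lem:comm}
Let $\xi\in\h$ be regular. Let $V\subset U$ be a commutative subspace such that every homogeneous element of $N_\xi$ is the symbol of an element of $V$. Then $V$ commutes with $\h$ and with all $\hat T_h$. In particular $V\subset\A_\xi$ if $\xi$ is generic.
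\end{Lem}
\begin{proof}
By \eqref{eq:N}, $V$ contains each $h\in\h$ up to a constant, so it has weight zero. An element of $V$ with symbol $T_h$ therefore differs from $\hat T_h$ by an element of $\h+\CC$.
\end{proof}

The lemma applies to the span of the elements $D^pz$ when $D$ is a shift operator. So for a linear family of shift operators we have $D_\xi^pz\in\A_\xi$ for all $\xi\in\grs$.

The following lemma covers the case $p=1$ in all types; for the classical algebras compare \cite{IMS}.

\begin{Lem}\label{lem:linear}
If $M:\g\to U$ is linear and $G$-equivariant, then $M(\xi)\in\A_\xi$.
\end{Lem}
\begin{proof}
Let $\xi\in\h$ be regular. Then $M(\xi)$ commutes with $\h$, and
\[
[\hat T_h,M(\xi)]=\sum_\alpha\alpha(h)\bigl(e_\alpha M(e_{-\alpha})-M(e_\alpha)e_{-\alpha}\bigr).
\]
The right side does not depend on $\xi$, so for regular $h$ we may compute it with $\xi=h$. Then $\hat T_h\in\sigma(C)+U\h$, and the commutator vanishes. By linearity it vanishes for all $h$. Now apply Theorem \ref{thm:Ryb}.
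\end{proof}

\subsection{Quasi-derivations}
The dual space $U^*$ is the algebra of formal functions on the group. Write $\phi(e^x)=\sum_k\phi_k(x)$, with $\phi_k\in S^k$. Since $D_\phi e^x=\phi(e^x)e^x$, we have
\begin{equation}\label{eq:Dphi}
D_\phi\,\sigma=\sigma\sum_k\phi_k(\partial),\qquad\langle D_\phi u,F\rangle=\langle u,\phi F\rangle\quad(u\in U,\ F\in U^*).
\end{equation}
The operators $D_\phi$ commute with each other, and $D_\phi$ lifts $\partial_\xi$ exactly when $\phi_0=0$ and $\phi_1=\xi$. The simplest lift is $\tilde\partial_\xi=\sigma\partial_\xi\sigma^{-1}$. We now locate its first failure to preserve $\A_\xi$.

\begin{Lem}\label{lem:sym}
Let $\xi\in\h$ be regular.
\begin{enumerate}
\item The even and odd parts of an element of $\A_\xi$ lie in $\A_\xi$. In particular, if $\sigma(u_n+u_{n-1}+\dots)\in\A_\xi$ with $u_k\in S^k$, then $u_n,u_{n-1}\in A_\xi$.
\item $\sigma(A_\xi\cap S^k)\subset\A_\xi$ for $k\le3$, and $\tilde\partial_\xi(\A_\xi\cap U_4)\subset\A_\xi$.
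\item $\tilde\partial_\xi(h^5)$, $\tilde\partial_\xi(h^3\hat T_h)$ and $\sigma(C^2\xi)$ lie in $\A_\xi$.
\item Modulo $\A_\xi$ we have $\sigma(C\xi^2)\equiv\frac16\sigma(K_\xi)$ and $\tilde\partial_\xi\sigma(C^2\xi)\equiv\frac23\sigma(K_\xi)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part 1 follows from $\tau\A_\xi=\A_\xi$.

Let $u\in A_\xi\cap S^k$ with $k\le3$. By part 1 it has a lift $\sigma(u+u_{k-2})\in\A_\xi$. The term $u_{k-2}$ has weight zero and degree at most one, so it lies in $\A_\xi$, and then so does $\sigma(u)$. An even or odd element of $\A_\xi\cap U_4$ has the form $\sigma(u_4+u_2+u_0)$ or $\sigma(u_3+u_1)$. The derivative of each component lies in $A_\xi$, by part 1 for $u_4,u_3$ and by weight for the others. This proves part 2.

We have $\tilde\partial_\xi=D_\phi$, where $\phi$ vanishes on elements of nonzero weight. The coproduct $\Delta(h^3\hat T_h)$ is the sum of
\[
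(h\otimes1+1\otimes h)^3(\hat T_h\otimes1+1\otimes\hat T_h)\in U\otimes\A_\xi
\]
and of terms whose first factor has nonzero weight. So $\tilde\partial_\xi(h^3\hat T_h)\in\A_\xi$. The claim for $h^5$ is clear, and the claim for $\sigma(C^2\xi)$ is a case of Lemma \ref{lem:linear}.

For part 4, note that $\xi^ie_\alpha\xi^je_{-\alpha}\xi^k=\xi^{i+k}(\xi-\alpha(\xi))^je_\alpha e_{-\alpha}$ in $U$. Averaging over the six triples with $i+j+k=2$ gives
\[
\sigma\Bigl(\sum_\alpha\xi^2e_\alpha e_{-\alpha}\Bigr)=\sum_\alpha\Bigl(\xi^2-\tfrac23\alpha(\xi)\xi+\tfrac16\alpha(\xi)^2\Bigr)e_\alpha e_{-\alpha}.
\]
The three sums on the right are $\xi^2\hat T_\xi$, an element of $U\h$, and $\frac16\sigma(K_\xi)$. This proves the first congruence. The second follows from it, because $\partial_\xi(C^2\xi)=4C\xi^2+(\xi,\xi)C^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
In this section $\g$ is simple.

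\subsection{Existence}
We first prove part 1. Send each monomial in the $\partial_\xi^kP_i$ to the same monomial in the $\hat P_{i,k}(\xi)$. This gives a linear map $l_\xi:A_\xi\to\A_\xi$ that is regular in $\xi$ and sends $S^G$ to $Z$. The variety $\grs$ is affine, so for each $n$ there is a regular family of projections $\pi_\xi:S^n\to A_\xi\cap S^n$. Then $q_\xi=l_\xi\pi_\xi+\sigma(1-\pi_\xi)$ is a regular family of quantization maps with
\[
q_\xi(A_\xi)\subset\A_\xi,\qquad q_\xi(S^G)\subset Z .
\]
These conditions are affine-linear and stable under $\Aut\g\times\CC^*$, where $\CC^*$ rescales $\xi$. After averaging we may assume that $q_\xi$ is equivariant and $q_{t\xi}=q_\xi$. Comparing symbols shows that both inclusions are equalities. The family $D_\xi=q_\xi\partial_\xi q_\xi^{-1}$ has all the required properties: it preserves $\A_\xi$, and the symbols of the elements $D_\xi^pz$ generate $A_\xi$.

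For part 2 we need a simple observation.

\begin{Lem}\label{lem:q}
A linear family of pairwise commuting lifts has the form $D_\xi=q\partial_\xi q^{-1}$, where $q$ is a quantization map. If the family is $G$-equivariant, then $q$ can be chosen $G$-equivariant.
\end{Lem}
\begin{proof}
Let $\varepsilon$ be the counit. For $u\in U$ let $\nu(u)\in S$ be the polynomial $\xi\mapsto\varepsilon(e^{D_\xi}u)$. If $u\in U_n$, then $\nu(u)$ has degree at most $n$, and its component of degree $n$ is the symbol of $u$. Commutativity gives $\nu D_\eta=\partial_\eta\nu$. Take $q=\nu^{-1}$.
\end{proof}

\textit{(a) implies (d).} The operators $\hat\partial_\xi$, $\xi\in\sll_d$, preserve $U\sll_d$. They commute, are $G$-equivariant, and are shift operators by \cite{IS}. The map $q$ of Lemma \ref{lem:q} sends $S^G$ to $Z$, and $q(\partial_\xi^pf)=\hat\partial_\xi^pq(f)$.

\textit{(d) implies (b) and (c).} By Lemma \ref{lem:comm}, $q(N_\xi)\subset\A_\xi$ for all $\xi\in\grs$. This condition is linear in $q$, so by averaging we may assume that $q$ commutes with $\Aut\g$. Then $q(S^G)=Z$, and the operators $q\partial_\xi q^{-1}$ form an equivariant commuting linear family. They are shift operators for $\xi\in\grs$, and by continuity for all $\xi$.

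\subsection{The obstruction}
For the rest of this section $\g$ is not of type $A$. Thus $d_2\ge4$, and $d_2\ge5$ if $\g$ is exceptional. We need two facts about its root system.

\begin{Lem}\label{lem:roots}
\begin{enumerate}
\item Let $v:\h\to\h$ be a homogeneous quadratic map such that $\alpha(v(x))$ is divisible by $\alpha(x)$ for every root $\alpha$. Then $v(x)=\ell(x)x$ for a linear form $\ell$.
\item Let $\g$ be of type $B_n$ or $C_n$ with $n\ge2$, or $D_n$ with $n\ge4$. Let $b:\h^*\to\h^*$ be a homogeneous quadratic map with $b(\alpha)\in\CC\alpha$ for every root $\alpha$. Then $b(\lambda)=\lambda(v)\lambda$ for some $v\in\h$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Saito's theorem \cite[Ch.~6]{OT}, the polynomial vector fields on $\h$ tangent to all root hyperplanes form a free module with basis $\nabla P_i|_\h$. Only $\nabla P_1=2x$ has degree at most two. This proves part 1.

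For part 2, let $\epsilon_i$ be the standard basis, so that the $\epsilon_i\pm\epsilon_j$ are roots. We claim that $b(\epsilon_i)\in\CC\epsilon_i$. In types $B$ and $C$ this is part of the hypothesis. In type $D$ the vector
\[
b(\epsilon_i)+b(\epsilon_j)=\tfrac12\bigl(b(\epsilon_i+\epsilon_j)+b(\epsilon_i-\epsilon_j)\bigr)
\]
lies in the span of $\epsilon_i$ and $\epsilon_j$. So for fixed $k$ the $k$-th coordinates of the vectors $b(\epsilon_i)$, $i\ne k$, have zero pairwise sums. There are at least three of them, so they vanish.

Define $v$ by $b(\epsilon_i)=\epsilon_i(v)\epsilon_i$. On the plane spanned by $\epsilon_i$ and $\epsilon_j$, the cubic map $\lambda\wedge b(\lambda)$ vanishes on four lines, hence identically. So $b(\lambda)=\lambda(v)\lambda$ on every coordinate plane, and therefore everywhere.
\end{proof}

The next proposition is the key step. Both remaining implications reduce to it.

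\begin{prop}\label{prop:key}
Let $c\ne0$. There are no $G$-equivariant linear maps
\[
E:\g\otimes S^5\to S^2,\qquad B:S^4\to S^2
\]
such that, writing $E_\xi(u)=E(\xi\otimes u)$, we have for all regular $\xi\in\h$ and all $h\in\h$
\begin{align}
E_\xi(h^5)&\in A_\xi,\label{eq:A}\\
2E_\xi(h^3T_h)+B(h^4)&\in A_\xi,\label{eq:B}\\
E_\xi(C^2\xi)+2B(C\xi^2)+cK_\xi&\in A_\xi.\label{eq:C}
\end{align}
\end{prop}
\begin{proof}
Suppose that they exist. Consider the covariants $\g\to S^2$ given by
\begin{gather*}
H_6(\xi)=E_\xi(\xi^5),\qquad H_4(\xi)=E_\xi(C\xi^3)+\tfrac12B(\xi^4),\\
H_2(\xi)=E_\xi(C^2\xi)+2B(C\xi^2).
\end{gather*}
Their degrees are $6$, $4$ and $2$. By polarization, \eqref{eq:A} gives $E_\xi(S^5\h)\subset A_\xi$. Since $T_\xi\in C+S^2\h$, conditions \eqref{eq:A} and \eqref{eq:B} with $h=\xi$ show that $H_6(\xi)$ and $H_4(\xi)$ lie in $A_\xi$. We shall deduce that $H_2(\xi)\in A_\xi$, which contradicts \eqref{eq:C} and \eqref{eq:K}.

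\textit{Step 1: a differential relation.} Let $\square$ be the Laplacian in the variable $\xi$, so that $\square\xi^n=n(n-1)C\xi^{n-2}$. Put $M=\sum_aE(X_a\otimes X_aC\xi^2)$. Then
\begin{align*}
\square H_6&=20E_\xi(C\xi^3)+10\sum_aE(X_a\otimes X_a\xi^4),\\
\square^2H_6&=120E_\xi(C^2\xi)+240M,\\
\square H_4&=6E_\xi(C^2\xi)+6M+6B(C\xi^2).
\end{align*}
Hence
\begin{equation}\label{eq:relation}
120H_2=40\,\square H_4-\square^2H_6 .
\end{equation}
Let $\J$ be the space of covariants of the form $\xi\,\psi_1(\xi)+\psi_2'(\xi)$, where $\psi_1,\psi_2:\g\to\g$ are covariants. By \eqref{eq:prime}, the value of an element of $\J$ at a regular $\xi\in\h$ lies in $A_\xi$. The space $\J$ is stable under $\square$, because
\[
\square(\psi')=(\square\psi)',\qquad\square(\xi\psi)=\xi\,\square\psi+2\psi'.
\]
By \eqref{eq:relation}, it is enough to prove that $H_4$ and $H_6$ belong to $\J$.

\textit{Step 2: covariants with values in $A_\xi$.} Let $H:\g\to S^2$ be a homogeneous covariant with $H(\xi)\in A_\xi$ for all regular $\xi\in\h$. The vector $v(\xi)$ attached to $H(\xi)$ by \eqref{eq:quadratic} is polynomial in $\xi$ and $W$-equivariant. By Solomon's theorem \cite{Sol}, it is a combination of the $\nabla P_i|_\h$ with invariant coefficients. So it extends to a covariant $\psi:\g\to\g$.

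By \eqref{eq:prime}, $H(\xi)-\psi'(\xi)\in S^2\g_\xi$ for $\xi\in\grs$, and by continuity for all regular $\xi$. Therefore
\begin{equation}\label{eq:H}
H=\psi'+\sum_{i\le j}f_{ij}\,\nabla P_i\,\nabla P_j ,
\end{equation}
where the $f_{ij}$ are invariant regular functions on the set of regular elements. Its complement has codimension three, so the $f_{ij}$ are polynomials.

The terms with $i=1$ lie in $\J$, and the nonzero terms with $i\ge2$ have degree at least $2(d_2-1)$. It follows that $H_4\in\J$ in all cases, and that $H_6\in\J$ if $\g$ is exceptional.

For classical $\g$ we show in Step 3 that
\begin{equation}\label{eq:classical}
H_6(\xi)\in\CC C+\xi\h\quad\text{for regular }\xi\in\h .
\end{equation}
This suffices. Indeed, it allows us to take $\psi=f\xi$ with $f$ invariant, so that $\psi'=fC+\xi\nabla f$ and $H_6-\psi'\in\xi\h$. The $\nabla P_i(\xi)$ form a basis of $\h$ with $\nabla P_1=2\xi$. Hence $f_{ij}=0$ for $i\ge2$ in \eqref{eq:H}, and $H_6\in\J$.

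\textit{Step 3: the classical algebras.} Fix a regular $h\in\h$ and let $\xi$ vary in $\h$. The coefficients $E_\xi(h^5)_\alpha$ are linear in $\xi$. By \eqref{eq:A}, \eqref{eq:quadratic} and part 1 of Lemma \ref{lem:roots}, they do not depend on $\alpha$. Thus
\[
E_\xi(h^5)=\ell(\xi)C+b_\xi,
\]
where $b_\xi\in S^2\h$ is linear in $\xi$. We regard $b_\xi$ as a quadratic form on $\h^*$.

Put $\kappa_\alpha=\ad e_\alpha\ad e_{-\alpha}$. A direct computation gives
\[
\kappa_\alpha h^5\in-20\alpha(h)^2h^3e_\alpha e_{-\alpha}+S^5\h,\qquad\kappa_\alpha b_\xi\in-2b_\xi(\alpha)e_\alpha e_{-\alpha}+S^2\h .
\]
Equivariance means that $E_\xi(\ad y\,u)=\ad y\,E_\xi(u)-E_{[y,\xi]}(u)$. We apply this twice, with $[e_{\pm\alpha},\xi]=\mp\alpha(\xi)e_{\pm\alpha}$, and obtain
\[
E_\xi(\kappa_\alpha h^5)=\kappa_\alpha b_\xi+\alpha(\xi)Y^\alpha,
\]
where $Y^\alpha$ has weight zero and does not depend on $\xi$. Moreover
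\[
h^3T_h\equiv-\frac1{20}\sum_\alpha\frac{\kappa_\alpha h^5}{\alpha(h)\alpha(\xi)}\pmod{S^5\h}.
\]
So condition \eqref{eq:B} becomes
\[
\sum_\alpha\frac{b_\xi(\alpha)}{\alpha(h)\alpha(\xi)}\,e_\alpha e_{-\alpha}+Y\in A_\xi ,
\]
where again $Y$ has weight zero and does not depend on $\xi$. By \eqref{eq:quadratic} there is a linear map $w:\h\to\h$ with
\[
b_\xi(\alpha)-\alpha(h)\,\alpha(w\xi)=-\alpha(h)Y_\alpha\,\alpha(\xi)\qquad(\alpha\in R).
\]
Define a quadratic map $b:\h^*\to\h^*$ by $b(\lambda)(\xi)=b_\xi(\lambda)-\lambda(h)\lambda(w\xi)$. It sends each root to a multiple of itself. By part 2 of Lemma \ref{lem:roots}, $b_\xi=h\cdot w\xi+v\cdot\xi$ for some $v\in\h$. Taking $\xi=h$ gives \eqref{eq:classical}.
\end{proof}

\subsection{Equivariant families: (b) is impossible}
Let $D_\xi$ be as in (b). Write
\[
\sigma^{-1}D_\xi\sigma=\partial_\xi+D'_\xi+D''_\xi+\dots,
\]
where the terms lower the degree by $1,2,3,\dots$. Each term is equivariant. Let $\xi\in\h$ be regular. We first show that
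\begin{equation}\label{eq:star}
D_\xi(\A_\xi\cap U_4)\subset\A_\xi .
\end{equation}
Let $\theta$ be a Chevalley involution with $\theta|_\h=-1$. It multiplies an invariant $f$ of degree $m$ by $(-1)^m$, and $\partial_\xi^kf$ by $(-1)^{m-k}$. So it acts on $A_\xi\cap S^n$ as $(-1)^n$. It also fixes every element of $S^2$ of weight zero. Hence for $u\in A_\xi\cap S^4$
\[
D'_\xi u=\theta D'_\xi u=D'_{-\xi}\theta u=-D'_\xi u ,
\]
so $D'_\xi u=0$. It follows that for $a\in\A_\xi\cap U_4$ the element $(D_\xi-\tilde\partial_\xi)a$ lies in $U_1$. It has weight zero, so it lies in $\A_\xi$. Now \eqref{eq:star} follows from part 2 of Lemma \ref{lem:sym}.

Next let $a\in\A_\xi\cap U_5$ be odd, with symbol $u\in N_\xi\cap S^5$. Some linear combination $a'\in U_5$ of the elements $D_\xi^pz$ has the same symbol. Then $D_\xi a'\in\A_\xi$ and $a-a'\in\A_\xi\cap U_4$, so $D_\xi a\in\A_\xi$ by \eqref{eq:star}. Taking the even part gives
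\[
\tilde\partial_\xi a+\sigma(D''_\xi u)\in\A_\xi .
\]
By \eqref{eq:N} and Lemma \ref{lem:sym} we may take for $a$ each of the elements $h^5$, $h^3\hat T_h$ and $\sigma(C^2\xi)$. Parts 3 and 4 of that lemma then give \eqref{eq:A}--\eqref{eq:C} with $E_\xi=D''_\xi|_{S^5}$, $B=0$ and $c=\frac23$. This contradicts Proposition \ref{prop:key}.

\subsection{Commuting families: (c) is impossible}
Let $D_\xi$ be as in (c). By Lemma \ref{lem:q}, $D_\xi=q\partial_\xi q^{-1}$ with $q=\sigma(1+B_1+B_2+\dots)$, where $B_k$ lowers the degree by $k$. The difficulty is that $q^{-1}(Z)$ need not consist of invariants.

For a homogeneous invariant $f$ of degree $m\ge2$ write
\[
q^{-1}\sigma(f)=f+L(f)+(\text{terms of degree at most }m-2),
\]
where $L(f)\in S^{m-1}$, and put $L(1)=0$. Then $L:S^G\to S$ is linear. We have
\[
\frac{D_\xi^{m-2}\sigma(f)}{(m-2)!}=\sigma\bigl(f_2+B_1f_2+\nabla L(f)(\xi)+\text{const}\bigr).
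\]
By part 1 of Lemma \ref{lem:sym}, $B_1f_2+\nabla L(f)(\xi)\in\g_\xi$ for $\xi\in\grs$. Pairing this with $[y,\xi]$, where $y\in\g$, gives
\begin{equation}\label{eq:cocycle}
\bigl([y,\xi],\nabla L(f)(\xi)\bigr)=-\bigl([y,\xi],B_1f_2(\xi)\bigr).
\end{equation}

Let $\g$ act on $\Hom(S^G,S)$ through the values. Let $\mathcal M$ be the finite-dimensional submodule of maps $f\mapsto\sum_i\ell_i\cdot\Lambda_if$, where the $\ell_i$ are linear functions and the $\Lambda_i$ are homogeneous second-order operators with constant coefficients. Equation \eqref{eq:cocycle} says that $\g\cdot L\subset\mathcal M$. By complete reducibility of $\mathcal M+\CC L$, we have $L=\Lambda+w$, where $\Lambda=\sum\ell_i\Lambda_i\in\mathcal M$ and $w$ takes invariant values.

The element $z_f=\sigma(f-w(f))$ is central, and
\[
q^{-1}z_f=f+\Lambda f+f^\circ+(\text{terms of degree at most }m-3),
\]
where $f^\circ\in S^{m-2}$ depends linearly on $f$. For $m\ge4$ the even part of $D_\xi^{m-4}z_f/(m-4)!$ is, up to a constant,
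\[
\sigma\bigl(f_4+B_2f_4+B_1(\Lambda f)_3+f^\circ_2\bigr),\qquad\text{where}\quad(\Lambda f)_3=\Lambda f_4+\sum_i\ell_i(\xi)\Lambda_if_5 .
\]
Put $B=B_2+B_1\Lambda$ on $S^4$ and $E_\xi=\sum_i\ell_i(\xi)B_1\Lambda_i$ on $S^5$. We obtain
\begin{equation}\label{eq:commuting}
\sigma\bigl(f_4+B(f_4)+E_\xi(f_5)+f^\circ_2\bigr)\in\A_\xi\qquad(\xi\in\grs).
\end{equation}
For $m<4$ this is trivial, so by linearity it holds for all invariants $f$.

Condition \eqref{eq:commuting} is affine-linear in $B$, $E$ and the map $f\mapsto f^\circ$, and it is stable under $G$. After averaging, $B$ and $E$ are equivariant and $f^\circ$ is invariant. Then $\sigma(f_2^\circ)\in\A_\xi$, and this term can be dropped.

Now let $\xi\in\h$ be regular, and let $\varphi$ be an invariant with $\varphi(\xi)=0$ and $\nabla\varphi(\xi)=h$. We use three choices of $f$.
\begin{itemize}
\item For $f=\varphi^5$ we have $f_4=0$ and $f_5=h^5$. This gives \eqref{eq:A}.
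\item For $f=\varphi^4$ we have $f_4=h^4$ and $f_5\in2h^3T_h+S^5\h$. This gives \eqref{eq:B}.
\item For $f=(C-C(\xi))^3$ we have $f_4=12C\xi^2$ and $f_5=6C^2\xi$. By part 4 of Lemma \ref{lem:sym} this gives \eqref{eq:C} with $c=\frac13$.
\end{itemize}
This contradicts Proposition \ref{prop:key}, and Theorem \ref{thm:main} is proved.

\section{Proofs of Theorems \ref{thm:coproduct} and \ref{thm:gl}}
\subsection{Proof of Theorem \ref{thm:coproduct}}
Suppose that $D=D_\phi$ is a shift operator for a generic $\xi\in\h$. By Lemma \ref{lem:comm}, all $D^pz$ lie in $\A_\xi$. For a homogeneous invariant $f$, \eqref{eq:Dphi} gives
\[
D^{p+1}\sigma(f)=\sigma\bigl(\partial_\xi^{p+1}f+(p+1)\phi_2(\partial)\partial_\xi^pf+\dots\bigr).
\]
So $\phi_2(\partial)N_\xi\subset A_\xi$, by part 1 of Lemma \ref{lem:sym}. We first use this to determine $\phi_2$.

Since $\phi_2(\partial)C^2\in8\phi_2+\CC C$, the element $\phi_2$ has weight zero. Write
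\[
\phi_2=\sum_{i,j}\beta_{ij}h_ih_j+\sum_\alpha c_\alpha e_\alpha e_{-\alpha},\qquad c_\alpha=c_{-\alpha},
\]
where $h_i$ is an orthonormal basis of $\h$ and $\beta=(\beta_{ij})$ is a symmetric operator on $\h$. Put
\[
\Gamma(u,v)=\sum_{i,j}\beta_{ij}\,\partial_{h_i}u\,\partial_{h_j}v+\sum_\alpha c_\alpha\,\partial_{e_\alpha}u\,\partial_{e_{-\alpha}}v .
\]
Then $\phi_2(\partial)u^2=2u\,\phi_2(\partial)u+2\Gamma(u,u)$. Take $u=f(\xi+X)$, where $f$ is invariant and $\nabla f(\xi)=h$. The homogeneous components of $u$ and $u^2$ lie in $N_\xi$, so those of $\Gamma(u,u)$ lie in $A_\xi$. The quadratic component is $\Gamma(f_2,f_2)+2\partial_{\beta h}f_3$.

Here $\partial_{\beta h}f_3$ is the derivative of $f_2(\xi)$ with respect to $\xi$ in the direction $\beta h$. By \eqref{eq:taylor}, the $\alpha$-coefficient of the quadratic component is therefore
\[
\frac{c_\alpha\alpha(h)^2-\alpha(h)\alpha(\beta h)}{\alpha(\xi)^2}+\frac{\alpha(w)}{\alpha(\xi)}
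\]
for some $w\in\h$. By \eqref{eq:quadratic} there is a quadratic map $v:\h\to\h$ with
\[
\alpha(v(h))=\alpha(h)\,\frac{c_\alpha\alpha(h)-\alpha(\beta h)}{\alpha(\xi)}\qquad(\alpha\in R).
\]
Part 1 of Lemma \ref{lem:roots} gives $v(h)=\ell(h)h$, that is, $c_\alpha\alpha(h)=\alpha(\beta h+\ell(h)\xi)$. So every root is an eigenvector of the transpose of $h\mapsto\beta h+\ell(h)\xi$. Since $R$ is irreducible, this operator is a scalar $c$. Since $\beta$ is symmetric, $\ell$ is proportional to $(\xi,\cdot)$. Thus $\phi_2=cC+c'\xi^2$ for some $c'$, and so $\phi_2(\partial)$ preserves $N_\xi$.

Now take $z=\sigma(C^3)$. The odd part of $Dz$ is
\[
\sigma\bigl(6C^2\xi+\phi_3(\partial)C^3+\phi_5(\partial)C^3\bigr).
\]
Since $\sigma(C^2\xi)\in\A_\xi$, it follows that $\phi_3(\partial)C^3\in A_\xi$. The even part of $D^2z$ is, up to a constant,
\[
6\tilde\partial_\xi\sigma(C^2\xi)+\sigma\bigl(2\partial_\xi\phi_3(\partial)C^3+\phi_2(\partial)^2C^3\bigr).
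\]
The second summand is the symmetrization of a quadratic element of $A_\xi$, so it lies in $\A_\xi$. Hence the first does too. This contradicts part 4 of Lemma \ref{lem:sym} and \eqref{eq:K}.\qed

\subsection{Proof of Theorem \ref{thm:gl}}
Now $\g=\gl_d$ and $\h$ consists of the diagonal matrices. As in \cite{IS}, we test commutativity against the elements $\hat T_h$. Here we compute the commutator in closed form.

Let $\xi\in\h$ be regular and put $\phi=\tr(\xi\Phi)$. The linear part of $\Phi$ is $x\mapsto\kappa x+\kappa'\tr x$ with $\kappa\ne0$. So $D_\xi$ lifts $\partial_{\xi'}$, where $\xi'=\kappa\xi+\kappa'\tr\xi$, and $\xi'$ defines the same elements $\hat T_h$ as $\xi$ up to a factor. The elements $D_\xi^pz$ have weight zero. By Lemma \ref{lem:comm}, Theorem \ref{thm:Ryb} and the density of the conjugates of generic elements, they commute for every $\xi\in\g$ if and only if
\begin{equation}\label{eq:test}
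[\hat T_h,D_\xi^pz]=0\quad\text{for all regular $\xi\in\h$ and all $h\in\h$, $p\ge0$, $z\in Z$.}
\end{equation}

For $y\in\g$ let $y^L$ and $y^R$ be the derivations of $U^*$ adjoint to left and right multiplication by $y$. Put $y^\pm=y^L\pm y^R$. The coefficients of $T_h$ are even in $\alpha$, so the operator adjoint to $[\hat T_h,\cdot\,]$ is
\[
\sum_\alpha\frac{\alpha(h)}{\alpha(\xi)}\,e_\alpha^-e_{-\alpha}^+ .
\]
For central $z$ we have $\langle z,y^-F\rangle=0$. Equivariance gives $y^-\Phi=[y,\Phi]$, so that $e_\alpha^-\phi=\alpha(\xi)(e_\alpha,\Phi)$. Integrating by parts with \eqref{eq:Dphi}, we find
\[
\bigl\langle[\hat T_h,D_\xi^pz],F\bigr\rangle=p\,\langle z,\phi^{p-1}v_hF\rangle,\qquad v_h=\sum_a([h,\Phi],X_a)\,X_a^+ .
\]
For $p=1$ the left side vanishes by Lemma \ref{lem:linear}. So $\langle z,v_hF\rangle=0$ for all $F$, and we may integrate by parts again:
\begin{equation}\label{eq:closed}
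[\hat T_h,D_\xi^pz]=-p(p-1)\,D_{\omega(h,\xi)}D_\xi^{p-2}z,\qquad\omega(h,\xi)=v_h\tr(\xi\Phi).
\end{equation}

If $D_\omega$ kills $Z$, then $\omega=0$. Indeed, otherwise its lowest homogeneous component $\omega_n$ satisfies $\omega_n(\partial)C^k=0$ for all $k$. But $C^{n-k}\omega_n(\partial)C^k$ is a polynomial in $k$ with leading term $(2k)^n\omega_n$. Thus \eqref{eq:test} is equivalent to the vanishing of $\omega(h,\xi)$ for all $h,\xi\in\h$.

The formula for $\omega(h,\xi)$ makes sense for all $h,\xi\in\g$, and it is invariant under simultaneous conjugation of $h$, $\xi$ and $g$. So the condition is that $\omega(h,\xi)$ vanish at diagonal $g$ whenever $h$ and $\xi$ lie in a common Cartan subalgebra.

Let $g$ have diagonal entries $t_i$, and let $\Phi_i$ be the diagonal entries of $\Phi(g)$. For a matrix unit $E_{ij}$ with $i\neq j$, at such a point we have
\[
E_{ij}^+=\frac{t_j+t_i}{t_j-t_i}\,E_{ij}^-,\qquad E_{ij}^-\Phi=(\Phi_j-\Phi_i)E_{ij}.
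\]
Therefore
\[
\omega(h,\xi)=-\sum_{i\ne j}\omega_{ij}\,h_{ij}\xi_{ji},\qquad\omega_{ij}=(\Phi_i-\Phi_j)^2\,\frac{t_i+t_j}{t_i-t_j}.
\]
If this vanishes for $h=\xi^2$, then the coefficient of $\xi_{ik}\xi_{kj}\xi_{ji}$ gives
\begin{equation}\label{eq:cyclic}
\omega_{ij}+\omega_{jk}+\omega_{ki}=0\quad\text{for distinct }i,j,k .
\end{equation}
Conversely, \eqref{eq:cyclic} implies $\omega_{ij}=y_i-y_j$ for some diagonal matrix $y$. Then $\omega(h,\xi)=-\tr(y[h,\xi])$, which vanishes on commuting pairs. So the elements $D_\xi^pz$ commute for every $\xi$ if and only if \eqref{eq:cyclic} holds.

Over the field of fractions of the power series ring, \eqref{eq:cyclic} is a nonzero homogeneous quadratic equation for the pair $(\Phi_i-\Phi_j,\Phi_j-\Phi_k)$. It has the solution $\Phi=g$, for which $\omega_{ij}=t_i^2-t_j^2$, and the solution $\Phi=g^{-1}$, for which $\omega_{ij}=t_j^{-2}-t_i^{-2}$. These two pairs are not proportional, so every solution is proportional to one of them. By permutation symmetry, the same alternative occurs for all triples. Hence, for one choice of sign, the power series
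\[
a=\frac{\Phi_i-\Phi_j}{t_i^{\pm1}-t_j^{\pm1}}
\]
does not depend on the pair $i,j$. Then $a$ and $b=\Phi_i-at_i^{\pm1}$ are symmetric, and $\Phi=ag^{\pm1}+b$. Every such $\Phi$ satisfies \eqref{eq:cyclic}. This proves the first assertion.

For a representation with character $\chi$ we have $\Phi_i=t_i\,\partial\chi/\partial t_i-\text{const}$. The linear part of $\Phi$ is nonzero on $\sll_d$, because the trace form of $\rho$ is. Express $\chi$ through the elementary symmetric functions $s_1,\dots,s_{d-1},s_d^{\pm1}$. The $d$ vectors $(t_i\,\partial s_k/\partial t_i)_i$ are linearly independent over the field of fractions. The first is $(t_i)_i$ and the last is $s_d\cdot(1,\dots,1)$. So $\Phi=ag+b$ if and only if $\chi$ does not involve $s_2,\dots,s_{d-1}$. Replacing $t_i$ by $t_i^{-1}$ treats the case $\Phi=ag^{-1}+b$.

Finally, let $\rho$ be irreducible, with $\chi$ a polynomial in $s_1$ and $s_d^{\pm1}$. Its highest weight is the leading weight of a monomial $s_1^ms_d^k$. So $\rho$ is the $m$-th symmetric power of the vector representation, twisted by $\det^k$. For $m\ge2$ the character of this symmetric power contains the term $-(m-1)s_1^{m-2}s_2$. Since $d\ge3$, this forces $m=1$.\qed

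\section{Concluding remarks}
Condition (b) of Theorem \ref{thm:main} can be relaxed. In Section 3.3 we used only $G$ and the Chevalley involution. This involution is inner unless $\g$ is of type $A_n$ with $n\ge2$, $D_{2k+1}$ or $E_6$. So for all other types, equivariance under the adjoint group is enough. Also, outside type $A$ there is no linear family of lifts with $D_\xi\A_\xi\subset\A_\xi$ for all $\xi\in\grs$: averaging such a family over $\Aut\g$ would give (b).

There is no conflict with the results of \cite{Tar,Yak,IMS}, where the shifts of particular generating invariants are quantized by symmetrization or by quasi-derivations. The obstruction comes from products of generators. By Lemma \ref{lem:sym}, symmetrization already fails for $\partial_\xi^2C^3$ in every simple Lie algebra of rank at least two. In type $A$ the defect can be repaired, and Step 2 of Proposition \ref{prop:key} shows where the room lies: the cubic invariant provides the covariant $(\nabla P_2)^2$ of degree four, which is not in $\J$.

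One question remains open. We have not excluded, outside type $A$, a linear family of shift operators that is neither equivariant nor commuting. After averaging $E$ over $G$, the argument of Section 3.3 applies to every linear family of shift operators satisfying \eqref{eq:star} for all $\xi\in\grs$. So a family of this kind would have to violate \eqref{eq:star}, and by Theorem \ref{thm:coproduct} it could not be given by the coproduct. We expect that none exists.

\end{document}
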